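\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\def\RR{\mathbb R}
\def\AA{\mathbb A}
\def\H{\mathscr H}
\def\D{\mathscr D}
\def\E{\mathscr E}
\def\M{\mathscr M}
\def\Om{\Omega}
\def\om{\omega}
\def\Si{\Sigma}
\def\si{\sigma}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\ph{\varphi}
\def\div{\operatorname{div}}
\def\Div{\operatorname{Div}}
\def\Curl{\operatorname{Curl}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\Lip{\operatorname{Lip}}
\def\wks{\stackrel{\ast}{\rightharpoonup}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\smallskip\noindent}

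\title{The critical div-curl lemma and concentration on curves.
Application to the homogenization of elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the product of two sequences of fields which are bounded in $L^p(\Om)$ and $L^q(\Om)$, $\Om\subset\RR^N$, and have respectively a compact divergence and a compact curl, in the critical case $1/p+1/q=1+1/(N-1)$. Briane and Casado-D\'iaz identified its weak limit in $W^{-1,1}(\Om)$ under an equi-integrability assumption. We replace this assumption by the optimal condition on the two defect measures: they must not charge a common rectifiable set of positive length. When they do, and the products converge strongly in $W^{-1,1}(\Om)$ (for instance, are bounded in $L^1(\Om)$), the limit contains an extra term. It is the divergence of a field tangent to that set, whose density is bounded through the best Sobolev constant of $\RR^{N-1}$. For $N>2$, every integrable density obeying this bound occurs. The only excluded pair is $(p,q)=(1,N-1)$ with $N>2$, for which the statements are false. As an application, the homogenization of equi-coercive systems is obtained for coefficients bounded in the limit space $L^{(N-1)/2}(\Om)$, $N\geq4$.
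\end{abstract}

\tableofcontents

\section{Introduction}

The div-curl lemma of Murat and Tartar \cite{Mur,Tar} allows one to pass to the limit in the product of two weakly convergent fields, one with a compact divergence and the other with a compact curl. Its original setting is a pair of conjugate Lebesgue spaces. This is also the setting of Conti, Dolzmann and M\"uller \cite{CDM}, who weakened the compactness assumptions for equi-integrable products.

Problems with unbounded coefficients lead to exponents with $1/p+1/q>1$. Let $\Om$ be a bounded open set of $\RR^N$, $N\geq2$, and let $\si_n,\eta_n:\Om\to\RR^{M\times N}$ satisfy
\begin{equation}\label{H1}
\left\{\begin{array}{l}
\si_n\text{ is bounded in }L^p(\Om)\text{ and converges in }\D'(\Om)\text{ to }\si\in L^p(\Om),\\[1mm]
\eta_n\text{ is bounded in }L^q(\Om)\text{ and converges in }\D'(\Om)\text{ to }\eta\in L^q(\Om),\\[1mm]
\si_n\in L^{s_n}(\Om),\ \eta_n\in L^{s_n'}(\Om)\text{ for some }s_n\in[p,q'],
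\end{array}\right.
\end{equation}
\begin{equation}\label{H2}
\left\{\begin{array}{lll}
\Div\si_n\to\Div\si&\text{in }W^{-1,q'}(\Om)\text{ if }q>1,&\text{in }L^N(\Om)\text{ if }q=1,\\[1mm]
\Curl\eta_n\to\Curl\eta&\text{in }W^{-1,p'}(\Om)\text{ if }p>1,&\text{in }L^N(\Om)\text{ if }p=1.
\end{array}\right.
\end{equation}
After extraction of a subsequence there are two defect measures $\al,\be$, given by
\begin{equation}\label{H3}
|\si_n-\si|^p\wks\al,\qquad|\eta_n-\eta|^q\wks\be\quad\text{in }\M(\Om).
\end{equation}
Briane, Casado-D\'iaz and Murat \cite{BCM} treated the range $1/p+1/q\leq1+1/N$. On its boundary the limit of $\si_n:\eta_n$ contains a term $\sum_j\div(c_j\de_{x_j})$, located at the common atoms of $\al$ and $\be$, in agreement with Lions' concentration-compactness principle \cite{Lio}. Their result has been carried over to differential forms by Bai, Li and Su \cite{BLS}, and other pairs of spaces have been considered by Banica and Burq \cite{BaBu}. On the Lebesgue scale these works remain in the same range.

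To go further one needs some information on the product itself. Zhikov and Pastukhova \cite{ZhPa} (see \cite{PaKh} for variants) assumed a bound in $L^1(\Om)$ and identified the absolutely continuous part of the limit. Briane and Casado-D\'iaz \cite{BC} only assumed that
\begin{equation}\label{H4}
\si_n:\eta_n\rightharpoonup\mu\quad\text{weakly in }W^{-1,1}(\Om),
\end{equation}
and proved that $\mu$ is the product of $\si$ and $\eta$, in a suitable weak sense, if $1/p+1/q<1+1/(N-1)$. In the critical case
\begin{equation}\label{pq}
\frac1p+\frac1q=1+\frac1{N-1},\qquad p,q\geq1,\qquad p>1\ \text{ if }N>2,
\end{equation}
they obtained this conclusion when $|\eta_n|^q$ is equi-integrable,\footnote{See \cite{BC}, Theorems 2.9 and 2.11; we use the numbering of the arXiv version. The exponent in the equi-integrability assumption of Theorem 2.9 is printed as $p$, but its proof (Lemma 2.13) uses $q$.} and they showed by an example concentrating on a segment that it can fail otherwise.

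The purpose of this paper is to determine which concentrations are harmful in the case \eqref{pq}, and what they produce. We attach to $\al,\be$ their \emph{common rectifiable part} $\Si$. It is the largest countably $1$-rectifiable set on which both measures are equivalent to the length measure:
\[
\al\llcorner\Si=a\,\H^1\llcorner\Si,\qquad\be\llcorner\Si=b\,\H^1\llcorner\Si,\qquad a,b>0
\]
(see Definition~\ref{defSi}). Let $\tau$ be a Borel unit tangent field on $\Si$, and let $S$ be the best constant in the Sobolev inequality
\begin{equation}\label{sob}
\|z\|_{L^{p'}(\RR^{N-1})}\leq S\,\|\nabla z\|_{L^q(\RR^{N-1})},\quad\forall\,z\in C^\infty_c(\RR^{N-1}).
\end{equation}
For limits with conjugate integrability the answer reads as follows. General limits are covered by Theorem~\ref{main}, and the last assertion is contained in Theorem~\ref{opt}.

\begin{Thm}\label{maini}
Assume \eqref{H1}--\eqref{pq}, with $\eta\in L^{p'}(\Om)$.
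\begin{itemize}
\item If $\H^1(\Si)=0$, then $\mu=\si:\eta$.
\item If $\si_n:\eta_n$ is bounded in $L^1(\Om)$, then there is $\theta\in L^1(\H^1\llcorner\Si)$ such that
\begin{equation}\label{formi}
\mu=\si:\eta+\div\big(\theta\,\tau\,\H^1\llcorner\Si\big),\qquad|\theta|\leq S\,a^{1/p}\,b^{1/q}.
\end{equation}
\end{itemize}
Conversely, any pair $\al,\be$ with $\H^1(\Si)>0$ comes from sequences for which $\mu\neq\si:\eta$, and for $N>2$ the constant $S$ cannot be lowered.
\end{Thm}

Equi-integrability of $|\eta_n|^q$ makes $\be$ absolutely continuous, which is a very special case of $\H^1(\Si)=0$. It is enough that \emph{either} measure vanishes on rectifiable curves, or that either is carried by a purely unrectifiable set, or that $\al\perp\be$. By H\"older's inequality, \eqref{formi} implies that $\int_\Si|\theta|^{1-1/N}d\H^1<\infty$. This integral is the cost of branched transport at its critical exponent. Rectifiable defects with a fractional integrability of this kind were discovered by Hardt and Rivi\`ere \cite{HaRi} for the Hopf singularities of maps in $W^{1,3}(B^4;S^2)$; see also Bethuel \cite{Bet}. In their setting the multiplicities are integers, whereas no quantization is available here.

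\medskip
The proof in \cite{BC} uses radial test functions which vary only across spheres of moderate energy. We keep from it the selection of good slices, and the removal of the bad ones by composition with a function of one variable. In order to detect rectifiability we add three ingredients:
\begin{itemize}
\item[-] a Sobolev inequality for products, valid outside a set of small one-dimensional content (Lemma~\ref{cont}), which follows from Hedberg's method \cite{Hed} and from the Meyers--Ziemer inequality \cite{MeZi};
\item[-] test functions defined by minimizing a weighted length (Proposition~\ref{key}), an idea which we borrow from the work of Alberti, Cs\"ornyei and Preiss \cite{ACP}, Bate \cite{Bat} and Aliaga {\em et al.} \cite{AGPP} on Lipschitz functions and unrectifiable sets;
\item[-] a category argument, as in the classical proof of the Vitali--Hahn--Saks theorem, which allows us to use $n$-dependent test functions under the weak convergence \eqref{H4}.
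\end{itemize}
The weight is taken very small where the two sequences concentrate together. This spoils the test function only if some curves of bounded length find a shortcut through that region, and a limit of such curves is then charged by both $\al$ and $\be$.

\medskip
The div-curl result of \cite{BC} gives the homogenization of equi-coercive systems whose coefficients are bounded in $L^\rho(\Om)$, with $\rho>(N-1)/2$ if $N>2$ (see \cite{BCLP} for nonlinear energies). We reach the limit exponent for $N\geq4$, with no assumption on the concentrations of the coefficients. The following statement is completed in Theorem~\ref{hom}.

\begin{Thm}\label{homi}
Let $N\geq4$ and $\rho:=(N-1)/2$. Let $\AA_n\in L^\infty(\Om)^{(M\times N)^2}$ be symmetric, non-negative, bounded in $L^\rho(\Om)$, and such that for some $c_0>0$,
\begin{equation}\label{coer}
F_n(v):=\int_\Om\AA_nDv:Dv\,dx\geq c_0\int_\Om|Dv|^2dx,\quad\forall\,v\in H^1_0(\Om)^M.
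\end{equation}
Extend $F_n$ by $\infty$ to $L^2(\Om)^M$. Then a subsequence of $F_n$ $\Gamma$-converges in $L^2(\Om)^M$ to a functional equal to $\int_\Om\AA Dv:Dv\,dx$ on $W^{1,2\rho/(\rho-1)}_0(\Om)^M$, for some symmetric non-negative $\AA\in L^\rho(\Om)^{(M\times N)^2}$.
\end{Thm}

The pair $(p,q)=(1,N-1)$, $N>2$, has to be excluded from \eqref{pq}, since for it any $\mu$ can occur with $\al=\be=0$ (Theorem~\ref{opt}). So we do not supersede the Lorentz space result of \cite{BC} for this pair, and we do not treat $N=3$, $\rho=1$ in Theorem~\ref{homi}. Note also that for an exponent equal to $1$ we take the corresponding limit to be a function, while \cite{BC} allows a measure in several cases.

\subsubsection*{Notations}
\begin{itemize}
\item $r:=1-1/N$. Under \eqref{pq} we have $r/p+r/q=1$ and $1/r=1+1/(N-1)$.
\item Matrices carry the Euclidean scalar product $:$ and its norm. $\Div$ and $\Curl$ act row by row. Target spaces are often omitted. Inequality \eqref{sob} holds with the same constant for vector-valued $z$, since $|\nabla|z||\leq|Dz|$.
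\item $|E|$ is the Lebesgue measure of $E$, and $f_E$ is the mean of $f$ over $E$. $\M(\Om)$ is the space of bounded Radon measures on $\Om$.
\item $\H^k$ is the Hausdorff measure. The content $\H^1_\infty(E)$ is the infimum of $\sum_i\diam E_i$ over all countable coverings of $E$.
\item A curve is a Lipschitz map $c:[0,1]\to\RR^N$, and $\int_cg:=\int_0^1g(c)|c'|\,ds$. A rectifiable set is a Borel subset of a countable union of images of curves. On such a set, a Lipschitz function $\psi$ has a tangential derivative $\partial_\tau\psi$ at $\H^1$-a.e. point.
\item $\Lip_c(\Om)$ is the space of Lipschitz functions with compact support in $\Om$.
\item $W^{-1,1}(\Om)$ is the space of divergences of fields in $L^1(\Om)^N$. Its dual is the space $W^{1,\infty}_0(\Om)$ of Lipschitz functions vanishing outside $\Om$, normed by $\|\nabla\psi\|_\infty$. An element of $W^{-1,1}(\Om)$ is continuous for uniform convergence on bounded sets of $W^{1,\infty}_0(\Om)$. By Ascoli's theorem, $\M(\Om)$ is compactly imbedded in $W^{-1,1}(\Om)$.
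\end{itemize}

\section{The critical div-curl result}

\subsection{Statement of the result}

\begin{Def}\label{defSi}
Let $\al,\be$ be finite non-negative measures. Their common rectifiable part is a rectifiable set $\Si$, with Borel functions $a,b:\Si\to(0,\infty)$, such that $\al\llcorner\Si=a\,\H^1\llcorner\Si$, $\be\llcorner\Si=b\,\H^1\llcorner\Si$, and for every curve $c$ there are Borel sets $E_0,E_1,E_2$ with
\begin{equation}\label{three}
c([0,1])\setminus\Si=E_0\cup E_1\cup E_2,\qquad\H^1(E_0)=\al(E_1)=\be(E_2)=0.
\end{equation}
We set
\[
w:=S\,a^{1/p}b^{1/q},\qquad\E(\psi):=\int_\Si w\,|\partial_\tau\psi|\,d\H^1\in[0,\infty].
\]
\end{Def}

To construct $\Si$, take a countable union $\Si_0$ of images of curves which maximizes $(\al+\be)(\Si_0)$. Write the Lebesgue decompositions of $\al\llcorner\Si_0$ and $\be\llcorner\Si_0$ with respect to the $\si$-finite measure $\H^1\llcorner\Si_0$. Then remove from $\Si_0$ an $\H^1$-null set carrying the singular parts, and the points where one of the densities vanishes. By \eqref{three}, $\Si$ is unique up to an $\H^1$-null set. Since $w^r\leq S^r(a+b)$, we have $w^r\in L^1(\H^1\llcorner\Si)$.

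The pointwise product of the limits need not be integrable. We use the weak product of \cite{BC}, without restricting it to radial test functions.

\begin{Def}\label{defadm}
Let $\psi\in\Lip_c(\Om)$. In a neighborhood of its support take $u\in W^{1,q}$ with $\eta-Du\in L^{p'}$ (see Lemma~\ref{hodge}). We say that $\psi$ is \emph{admissible} if $|\si||u||\nabla\psi|$ is integrable, and we then set
\begin{equation}\label{wprod}
\big\langle[\si:\eta],\psi\big\rangle:=-\langle\Div\si,u\psi\rangle+\int_\Om\big[\si:(\eta-Du)\,\psi-(\si\nabla\psi)\cdot u\big]dx.
\end{equation}
\end{Def}

Two choices of $u$ differ by a function of $W^{1,p'}_{\rm loc}$. Hence admissibility does not depend on $u$ and, by an integration by parts, neither does \eqref{wprod}. So $[\si:\eta]$ is a linear form on the vector space of admissible functions. If
\begin{equation}\label{reg}
\si\in L^s(\Om),\quad\eta\in L^{s'}(\Om)\quad\text{for some }s\in[p,q'],
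\end{equation}
then $u\in W^{1,s'}_{\rm loc}$, every $\psi\in\Lip_c(\Om)$ is admissible, and $[\si:\eta]=\si:\eta$.

\begin{Thm}\label{main}
Assume \eqref{H1}--\eqref{pq}, and let $\Si$ be the common rectifiable part of $\al,\be$.
\begin{itemize}
\item[{\rm(i)}] If $\H^1(\Si)=0$, then $\langle\mu,\psi\rangle=\langle[\si:\eta],\psi\rangle$ for every admissible $\psi$.
\item[{\rm(ii)}] If the convergence \eqref{H4} is strong, there is a Borel function $\theta$ on $\Si$, with $|\theta|\leq w$, such that for every admissible $\psi$ with $\E(\psi)<\infty$,
\begin{equation}\label{form}
\langle\mu,\psi\rangle=\big\langle[\si:\eta],\psi\big\rangle-\int_\Si\theta\,\partial_\tau\psi\,d\H^1.
\end{equation}
\item[{\rm(iii)}] If $\si_n:\eta_n$ is bounded in $L^1(\Om)$, then {\rm(ii)} applies, and the density of the absolutely continuous part of the measure $\mu$ is the pointwise product $\si:\eta$. If moreover \eqref{reg} holds, then $\theta$ can be chosen in $L^1\cap L^\infty(\H^1\llcorner\Si)$ so that \eqref{formi} holds in $\D'(\Om)$.
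\end{itemize}
\end{Thm}

\begin{Rem}
The test functions in (i) and (ii) always suffice to determine $\mu$, by Lemma~\ref{level} below. The bound $|\theta|\leq w$ is false under the sole weak convergence \eqref{H4}, see Remark~\ref{weak}.
\end{Rem}

\begin{Rem}
Assume only \eqref{H1}, \eqref{H2}, \eqref{pq}, and that $\si_n:\eta_n$ is bounded and equi-integrable in $L^1(\Om)$. Applying (iii) to subsequences, we get that $\si:\eta\in L^1(\Om)$ and $\si_n:\eta_n\rightharpoonup\si:\eta$ in $L^1(\Om)$, however the two factors concentrate.
\end{Rem}

\subsection{Preliminary results}

The first lemma is a standard Hodge decomposition, of the type used in \cite{BCM}. In its statement $L^\infty(\Om')$ stands for $C^0(\overline{\Om'})$.

\begin{Lem}\label{hodge}
Assume \eqref{H1}, \eqref{H2}, \eqref{pq}, and let $\Om'\Subset\Om$ be open. Then in $\Om'$,
\[
\si_n=\xi_n+\hat\si_n,\qquad\Div\xi_n=0,\qquad\eta_n=Du_n+\hat\eta_n,
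\]
where $\hat\si_n\to\hat\si$ in $L^{q'}(\Om')$, $\hat\eta_n\to\hat\eta$ in $L^{p'}(\Om')$, and $u_n\to u$ in $L^q(\Om')$.
\end{Lem}

\begin{proof}
For $q>1$, the definition of $W^{-1,q'}(\Om)$ provides $\hat\si_n$. For $q=1$ we use the theorem of Bourgain and Brezis \cite{BoBr}: any $f\in L^N$ with zero mean on a torus is the divergence of a continuous field $Y$ with $\|Y\|_\infty\leq C\|f\|_N$. We apply it to $\Div\si$ and to $\Div(\si_n-\si)$, extended to a large torus.

Let $p>1$. Let $\mathcal N$ be the fundamental solution of the Laplacian, let $\chi\in C_c^\infty(\Om)$ be equal to $1$ near $\overline{\Om'}$, and set $u_n:=\mathcal N*\Div(\chi\eta_n)$. Since $\nabla\mathcal N\in L^1_{\rm loc}$, $u_n$ converges strongly in $L^q(\Om')$. Moreover,
\[
(\chi\eta_n-Du_n)_{ij}=\sum_k\partial_k\mathcal N*\big[\partial_k(\chi\eta_n)_{ij}-\partial_j(\chi\eta_n)_{ik}\big].
\]
The bracket is the sum of a component of $\chi\Curl\eta_n$ and of a term supported in ${\rm supp}\,\nabla\chi$. The contribution of the first converges in $L^{p'}(\Om')$ by the Calder\'on--Zygmund inequality. That of the second converges uniformly in $\Om'$, since $\mathcal N$ is smooth away from the origin.

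If $p=1$, then $N=2$ and the curl is a rotated divergence. By \cite{BoBr} we can subtract from $\eta_n$ a uniformly convergent sequence of continuous fields with the same curl. The previous argument applies to the curl-free remainder.
\end{proof}

The product of a function in $L^p$ and of a function in $W^{1,q}$ is not integrable in general. The next lemma shows that it becomes so after removing a set of small content.

\begin{Lem}\label{cont}
Assume \eqref{pq}. For every $\de>0$ there is $C_\de>0$ with the following property. If $Q$ is a cube of side $h$, $\zeta\in L^p(Q)$ and $v\in W^{1,q}(Q)$, there is a Borel set $U\subset Q$ such that
\begin{equation}\label{conti}
\H^1_\infty(U)\leq\de h,\qquad\int_{Q\setminus U}|\zeta|\,|v-v_Q|\,dx\leq C_\de\,h^{-\frac1{N-1}}\,\|\zeta\|_{L^p(Q)}\|Dv\|_{L^q(Q)}.
\end{equation}
\end{Lem}

\begin{proof}
By scaling and homogeneity we may assume that $h=1$, and that $f:=|\zeta|$, $g:=|Dv|$ satisfy $\|f\|_p=\|g\|_q=1$. Set $L:=2\sqrt N/\de$. Call a dyadic subcube $Q'$ of side $\ell(Q')$ bad if $\int_{Q'}(f^p+g^q)\,dx>L\,\ell(Q')$, and good otherwise. Let $U$ be the union of the bad cubes. The maximal ones are disjoint, so $\H^1_\infty(U)\leq2\sqrt N/L=\de$.

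\smallskip\noindent
$\bullet$ {\it The case $q>1$.} Then also $p>1$. Poincar\'e's inequality and a telescoping sum give $|v(x)-v_Q|\leq C\sum_{Q'\ni x}\ell(Q')\,g_{Q'}$ for a.e. $x$. If $x\notin U$, all these cubes are good. Hence
\[
\int_{Q\setminus U}f\,|v-v_Q|\,dx\leq C\int_Q\ \sum_{Q'\ni x,\ Q'\text{ good}}\ell(Q')\,f_{Q'}\,g_{Q'}\ dx.
\]
For a good cube of side $\ell$ containing $x$ we have $f_{Q'}g_{Q'}\leq(L\ell^{1-N})^{1/r}=L^{1/r}\ell^{-N}$. We also have $f_{Q'}g_{Q'}\leq f^*(x)g^*(x)$, where $f^*,g^*$ are the dyadic maximal functions. So the integrand is at most
\[
\sum_{\ell\in2^{\mathbb Z}}\min\big\{\ell f^*g^*,\,L^{1/r}\ell^{1-N}\big\}\leq C\,L^{\frac1{N-1}}(f^*g^*)^r.
\]
By H\"older's inequality and the maximal theorem, $\int_Q(f^*g^*)^rdx\leq\|f^*\|_p^r\|g^*\|_q^r\leq C$.

\smallskip\noindent
$\bullet$ {\it The case $q=1$, $p=N-1$.} The measure $m:=f1_{Q\setminus U}\,dx$ vanishes on bad cubes, and $m(Q')\leq L^{1/p}\ell(Q')^{N-1}$ on good ones by H\"older's inequality. Thus $m(B(x,t))\leq CL^{1/p}t^{N-1}$ for all balls. The inequality of Meyers and Ziemer \cite{MeZi} states that
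\[
\int|z|\,dm\leq C\,\sup_{x,t}\frac{m(B(x,t))}{t^{N-1}}\int_{\RR^N}|\nabla z|\,dx,\quad\forall\,z\in W^{1,1}(\RR^N).
\]
It remains to apply it to an extension $z$ of $|v-v_Q|$ with $\|\nabla z\|_1\leq C$.
\end{proof}

If $v$ is supported in a fixed compact set, we can take one large cube and bound $v_Q$ by Poincar\'e's inequality. This gives a Borel set $U$ with
\begin{equation}\label{contg}
\H^1_\infty(U)\leq\de,\qquad\int_{\RR^N\setminus U}|\zeta||v|\,dx\leq C'_\de\,\|\zeta\|_p\|Dv\|_q.
\end{equation}

Sets of small content are discarded as follows. For a Lipschitz function $\psi$ and a Borel set $Z\subset\RR$, define
\[
\psi^Z(x):=\int_0^{\psi(x)}1_{\RR\setminus Z}(t)\,dt.
\]
This operation does not increase the Lipschitz constant, and
\begin{equation}\label{flat}
\|\psi^Z-\psi\|_\infty\leq|Z|,\qquad\nabla\psi^Z=1_{\{\psi\notin Z\}}\nabla\psi\ \text{ a.e.},\qquad\E(\psi^Z)\leq\E(\psi).
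\end{equation}
If $\psi$ is $\La$-Lipschitz, then $\psi(U)$ is contained in a Borel set $Z$ with $|Z|\leq\La\,\H^1_\infty(U)$, and for this set $\nabla\psi^Z=0$ a.e. in $U$.

\begin{Lem}\label{level}
Let $\psi\in\Lip_c(\Om)$, and let $u$ be as in Definition~\ref{defadm}. The functions
\[
P_\psi(t):=\int_{\{\psi=t\}}|\si||u|\,d\H^{N-1},\qquad W_\psi(t):=\sum_{x\in\Si,\ \psi(x)=t}w(x),\qquad t\neq0,
\]
are finite a.e. If $\ph:\RR\to\RR$ is Lipschitz, $\ph(0)=0$, and $\ph'=0$ a.e. in $Z_k:=\{P_\psi+W_\psi>k\}$ for some $k$, then $\ph\circ\psi$ is admissible and $\E(\ph\circ\psi)=\int|\ph'|W_\psi\,dt<\infty$. This applies in particular to the functions $\psi^{Z_k}$, which converge uniformly to $\psi$.
\end{Lem}

\begin{proof}
Apply \eqref{contg} to $\si$ and to a cut-off of $u$, and take $Z\supset\psi(U)$ as above. By the coarea formula $P_\psi$ is integrable on $\RR\setminus Z$, and $|Z|$ is arbitrarily small. Since $r<1$, the area formula gives
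\begin{equation}\label{Wr}
\int_\RR W_\psi^r\,dt\leq\int_\RR\ \sum_{\Si\cap\{\psi=t\}}w^r\,dt=\int_\Si w^r|\partial_\tau\psi|\,d\H^1<\infty.
\end{equation}
The other assertions follow from the same two formulas and the chain rule, since $\psi$ is bounded.
\end{proof}

\subsection{Construction of the test functions}

The following approximation result is the core of the proof.

\begin{Pro}\label{key}
Assume \eqref{pq}. Let $\zeta_n$ be bounded in $L^p(\RR^N)$ and $v_n$ be bounded in $W^{1,q}(\RR^N)$, with supports in a fixed compact set, and such that
\[
v_n\to0\ \text{ in }L^q(\RR^N),\qquad\al_n:=|\zeta_n|^pdx\wks\al,\qquad\be_n:=|Dv_n|^qdx\wks\be.
\]
Let $\Si,a,b,\E$ be associated with $\al,\be$. Let $\ep\in(0,1)$, and set $\La:=1$ if $\H^1(\Si)=0$, and $\La:=2/\ep$ otherwise. Then every compactly supported $1$-Lipschitz function $\psi$ is the uniform limit in $\RR^N$ of $\La$-Lipschitz functions $\psi_n$ satisfying
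\begin{equation}\label{keyi}
\limsup_{n\to\infty}\int_{\RR^N}|\zeta_n||v_n||\nabla\psi_n|\,dx\leq(1-\ep)^{-1/r}\,\E(\psi).
\end{equation}
\end{Pro}

\begin{proof}
We may assume that $\E(\psi)<\infty$. Fix $\de>0$. By a diagonal argument it is enough to find $\La$-Lipschitz functions $\psi_n$ with $\limsup_n\|\psi_n-\psi\|_\infty\leq C\de$, which satisfy \eqref{keyi} up to an error $C\de$. Throughout the proof $C$ is independent of $\de$, and $n$ is large.

\step{First step: Choice of the parameters.}
By \eqref{contg} there are Borel sets $U_n$ and a number $\kappa\in(0,1)$ such that
\begin{equation}\label{kappa}
\H^1_\infty(U_n)\leq\de,\qquad\kappa\int_{\RR^N\setminus U_n}|\zeta_n||v_n|\,dx\leq\de,\qquad\forall\,n.
\end{equation}
Set $\ell:=(2\|\psi\|_\infty+1)/\kappa$. With the constant of Lemma~\ref{cont}, choose $\lambda>0$ such that
\begin{equation}\label{lambda}
C_{\de/\ell}\ \lambda^{\frac1{N-1}}\ \sup_n\,(\al_n+\be_n)(\RR^N)\leq\de.
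\end{equation}

Next we choose finitely many disjoint compact sets $K_j\subset\Si$ with union $K$, unit vectors $e_j$, and numbers $k_j\in(0,2]$. Writing $\pi_j(x):=x\cdot e_j$, we require that $K_j$ lies in a $C^1$ arc on which $\pi_j$ is injective. We also require that on $K_j$ the densities $a,b$ are bounded, $\tau$ is tangent to this arc, $|\tau\cdot e_j|\geq1/2$, and $\psi$ is differentiable along the arc. Finally, we require that
\begin{gather}
|\partial_\tau\psi|<k_j\,|\tau\cdot e_j|\ \text{ on }K_j,\qquad(\al+\be)(\Si\setminus K)\leq\lambda\de,\label{K1}\\
\sum_jk_j\int_{K_j}w\,|\tau\cdot e_j|^{-\frac1{N-1}}\,d\H^1\leq\E(\psi)+\de.\label{K2}
\end{gather}
To achieve this, first discard from $\Si$ a set of $(\al+\be)$-measure less than $\lambda\de/2$, so that the rest has finite length and $a,b$ are bounded on it. Up to a null set, split the rest into countably many Borel subsets of short $C^1$ arcs, on each of which $\tau$ and $|\partial_\tau\psi|$ have a small oscillation. Take for $e_j$ a value of $\tau$, and $k_j$ slightly larger than the supremum of $|\partial_\tau\psi|/|\tau\cdot e_j|$ on the piece. Then keep large compact subsets of finitely many pieces. If $\H^1(\Si)=0$ we take $K=\emptyset$.

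Let $h_n\to0$, and let $\al_n',\be_n'$ be the restrictions of $\al_n,\be_n$ to $\{\dist(\cdot,K)\geq h_n\}$. For fixed $h>0$ we have $\liminf_n\al_n(\{\dist(\cdot,K)<h\})\geq\al(K)$, and similarly for $\be_n$. So we can let $h_n$ tend to $0$ slowly enough to have
\begin{equation}\label{hn}
h_n^{-N}\|v_n\|_q\to0,\qquad\al_n'\wks\al\llcorner(\RR^N\setminus K),\qquad\be_n'\wks\be\llcorner(\RR^N\setminus K).
\end{equation}
The sets $O_{j,n}:=\{\dist(\cdot,K_j)<2Nh_n\}$ are disjoint. We denote their union by $O_n$.

\step{Second step: Selection of hyperplanes near $K$.}
We claim that there are Borel functions $m_{j,n}:\RR\to[0,1/\ep]$, with $m_{j,n}\wks1$ in $L^\infty(\RR)$, such that
\begin{equation}\label{near}
\limsup_{n\to\infty}\int_{O_{j,n}}|\zeta_n||v_n|\,m_{j,n}\circ\pi_j\,dx\leq(1-\ep)^{-1/r}\int_{K_j}w\,|\tau\cdot e_j|^{-\frac1{N-1}}\,d\H^1.
\end{equation}
Let $0\leq\chi_n\leq1$ be equal to $1$ in $O_{j,n}$, vanish at distance $3Nh_n$ from $K_j$ and beyond, and satisfy $|\nabla\chi_n|\leq1/h_n$. Define
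\[
a_n(t):=\int_{O_{j,n}\cap\{\pi_j=t\}}|\zeta_n|^p\,d\H^{N-1},\qquad b_n(t):=\int_{\{\pi_j=t\}}|D(\chi_nv_n)|^q\,d\H^{N-1},
\]
and $y_n:=a_n^{r/p}b_n^{r/q}$. By H\"older's inequality and \eqref{sob}, for a.e. $t$,
\begin{equation}\label{slice}
\int_{O_{j,n}\cap\{\pi_j=t\}}|\zeta_n||v_n|\,d\H^{N-1}\leq S\,y_n(t)^{1/r}.
\end{equation}
The images of $\al\llcorner K_j$ and $\be\llcorner K_j$ under $\pi_j$ have bounded densities $\bar a,\bar b$. They are equal to $a/|\tau\cdot e_j|$ and $b/|\tau\cdot e_j|$ at the projections of the points of $K_j$, and to $0$ elsewhere. By upper semicontinuity on compact sets and \eqref{hn}, for any bounded interval $J$,
\[
\limsup_n\,(a_n)_J\leq\bar a_J,\qquad\limsup_n\,(b_n)_J\leq\bar b_J.
\]
Divide $\RR$ into intervals $J$ of length $2^{-i}$. By Chebyshev's inequality each $J$ contains a Borel set of measure $\ep|J|$ on which $y_n\leq(1-\ep)^{-1}(y_n)_J$. Let $m^i_n$ be equal to $1/\ep$ on these sets and to $0$ elsewhere, so that its mean on each $J$ is $1$. Since $(y_n)_J\leq(a_n)_J^{r/p}(b_n)_J^{r/q}$, we obtain
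\[
\limsup_n\int_\RR m_n^i\,y_n^{1/r}dt\leq(1-\ep)^{-1/r}\sum_J|J|\,(\bar a_J)^{1/p}(\bar b_J)^{1/q}.
\]
As $i\to\infty$ the sum tends to
\[
\int_\RR\bar a^{1/p}\bar b^{1/q}dt=\int_{K_j}a^{1/p}b^{1/q}\,|\tau\cdot e_j|^{-\frac1{N-1}}\,d\H^1.
\]
In view of \eqref{slice}, the claim holds for $m_{j,n}:=m_n^{i_n}$ with $i_n\to\infty$ slowly enough.

\step{Third step: Definition of the weight.}
Partition $\RR^N$ by a grid of cubes of side $h_n$, and consider the cubes $Q$ with $\dist(Q,K)\geq h_n$. They cover $\RR^N\setminus O_n$. Call such a cube heavy if
\[
\gamma_n(Q):=\al_n(Q)^{r/p}\be_n(Q)^{r/q}>\lambda h_n,
\]
and light otherwise. Let $H_n$ be the union of the heavy cubes. In each light cube, Lemma~\ref{cont} gives a set $U_Q\subset Q$ with $\H^1_\infty(U_Q)\leq\de h_n/\ell$ and
\[
\int_{Q\setminus U_Q}|\zeta_n||v_n-(v_n)_Q|\,dx\leq C_{\de/\ell}\,h_n^{-\frac1{N-1}}\gamma_n(Q)^{1/r}\leq C_{\de/\ell}\,\lambda^{\frac1{N-1}}(\al_n+\be_n)(Q).
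\]
Set $T_n:=\big(H_n\cup\bigcup_{Q\text{ light}}U_Q\big)\setminus O_n$. By \eqref{hn} we have $\max_Q|(v_n)_Q|\to0$. Summing over the light cubes and using \eqref{lambda}, we get
\begin{equation}\label{far}
\limsup_n\int_{\RR^N\setminus(O_n\cup T_n)}|\zeta_n||v_n|\,dx\leq\de.
\end{equation}
Define the Borel function
\[
g_n:=\left\{\begin{array}{ll}
\max\{\kappa,\,k_j\,m_{j,n}\circ\pi_j\}&\text{in }O_{j,n},\\[1mm]
\kappa&\text{in }T_n,\\[1mm]
\La&\text{elsewhere.}
\end{array}\right.
\]
Then $\kappa\leq g_n\leq\La$, and \eqref{kappa}, \eqref{K2}, \eqref{near}, \eqref{far} yield
\begin{equation}\label{cost}
\limsup_n\int_{\RR^N\setminus U_n}|\zeta_n||v_n|\,g_n\,dx\leq(1-\ep)^{-1/r}\E(\psi)+C\de.
\end{equation}

\step{Fourth step: Curves of bounded length hardly meet $T_n$.}
Let $c_n$ be $\ell$-Lipschitz curves which converge uniformly to $c$, possibly along a subsequence. We claim that for any compact interval $I\subset[0,1]$,
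\begin{equation}\label{thin}
\limsup_n\H^1_\infty\big(c_n(I)\cap T_n\big)\leq C\de\,|I|+\frac{\sqrt N}\lambda\,(\al+\be)\big(c(I)\cap\Si\setminus K\big).
\end{equation}
The set $c_n(I)$ meets at most $C(1+\ell|I|/h_n)$ cubes of the grid. So its intersection with $\bigcup_QU_Q$ has content at most $C\de(h_n/\ell+|I|)$, which accounts for the first term.

We turn to $H_n$. Let $A$ be compact, and let $A^d$ be its open $d$-neighborhood. The heavy cubes which meet $A^d$ lie in $A^{2d}$, and each satisfies $\diam Q\leq\sqrt N\gamma_n(Q)/\lambda$. By H\"older's inequality for sums,
\[
\H^1_\infty(H_n\cap A^d)\leq\frac{\sqrt N}\lambda\,\al_n'(A^{2d})^{r/p}\,\be_n'(A^{2d})^{r/q}.
\]
Hence, by \eqref{hn},
\begin{equation}\label{heavy}
\lim_{d\to0}\,\limsup_n\H^1_\infty(H_n\cap A^d)\leq\frac{\sqrt N}\lambda\,\al(A\setminus K)^{r/p}\,\be(A\setminus K)^{r/q}.
\end{equation}
Let $\ep'>0$. Since $\H^1(c(I))<\infty$, property \eqref{three} and inner regularity give compact sets $A_0,A_1,A_2$ such that
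\[
A_0\subset c(I)\cap\Si,\qquad\al(A_1)=\be(A_2)=0,\qquad\H^1\big(c(I)\setminus(A_0\cup A_1\cup A_2)\big)<\ep'.
\]
The last set is contained in an open set $G$ with $\H^1_\infty(G)<2\ep'$. For each $d>0$ the open set $G\cup A_0^d\cup A_1^d\cup A_2^d$ contains $c(I)$, and thus $c_n(I)$ for large $n$. The right-hand side of \eqref{heavy} vanishes for $A_1$ and $A_2$. For $A_0$ it is bounded by the second term of \eqref{thin}. Letting $d\to0$ and then $\ep'\to0$, we obtain \eqref{thin}.

\step{Fifth step: Minimization of the weighted length.}
Define
\[
\phi_n(x):=\inf\Big\{\psi(c(0))+\int_cg_n\ :\ c\text{ is a curve with }c(1)=x\Big\}.
\]
Then $-\|\psi\|_\infty\leq\phi_n\leq\psi$, and $|\phi_n(x)-\phi_n(y)|$ is at most the integral of $g_n$ on the segment $[x,y]$. So $\phi_n$ is $\La$-Lipschitz. Differentiating along almost every line in a countable dense set of directions, we get $|\nabla\phi_n|\leq g_n$ a.e. Let us prove that
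\begin{equation}\label{close}
d_n:=\|\psi-\phi_n\|_\infty\quad\text{satisfies}\quad\limsup_nd_n\leq C\de.
\end{equation}
Pass to a subsequence along which $d_n$ tends to its upper limit, which we may assume positive. There are curves $c_n$, parametrized with constant speed, such that
\begin{equation}\label{almost}
\psi(c_n(1))-\psi(c_n(0))-\int_{c_n}g_n\geq d_n-\frac1n>0.
\end{equation}
They meet the support of $\psi$, and their length is at most $\ell$ because $g_n\geq\kappa$. So a subsequence converges uniformly to a curve $c$, with $\psi(c(0))<\psi(c(1))$.

For a.e. $s\in(0,1)$, both $c$ and $\psi\circ c$ are differentiable at $s$ and, if $c(s)\in K$, the vector $c'(s)$ is parallel to $\tau$ and $|(\psi\circ c)'(s)|=|\partial_\tau\psi||c'(s)|$. The Lipschitz function $\psi\circ c$ maps null sets, as well as its critical set, to null sets. Hence almost every $y\in(\psi(c(0)),\psi(c(1)))$ is the value of $\psi\circ c$ at such a point $s$, with $(\psi\circ c)'(s)\neq0$. For all small compact intervals $I$ centered at $s$, the set $\psi(c(I))$ is a non-degenerate interval containing $y$, and by \eqref{K1} one of the following holds:
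\begin{itemize}
\item[(a)] $c(I)\cap K=\emptyset$;
\item[(b)] $c(I)$ meets exactly one set $K_j$, and $|\psi(c(I))|\leq k_j\,|\pi_j(c(I))|$.
\end{itemize}
Vitali's covering theorem provides finitely many such intervals $I_i$ for which the intervals $\psi(c(I_i))$ are disjoint and
\begin{equation}\label{vitali}
\sum_i|\psi(c(I_i))|\geq\psi(c(1))-\psi(c(0))-\de.
\end{equation}
In particular the sets $c(I_i)$ are disjoint, and so are the $I_i$.

Let $I$ be one of these intervals. In case (a) we have $g_n\geq1$ on $c_n(I)\setminus T_n$. Since $\psi$ is $1$-Lipschitz, the area formula gives
\[
\int_Ig_n(c_n)|c_n'|\,ds\geq|\psi(c_n(I))|-\H^1_\infty\big(c_n(I)\cap T_n\big).
\]
In case (b) we have $g_n\geq k_j\,m_{j,n}\circ\pi_j$ on $c_n(I)\setminus T_n$, because $k_jm_{j,n}\leq\La$ and $c_n(I)$ meets no $O_{j',n}$ with $j'\neq j$. In the same way,
\[
\int_Ig_n(c_n)|c_n'|\,ds\geq k_j\int_{\pi_j(c_n(I))}m_{j,n}\,dt-\La\,\H^1_\infty\big(c_n(I)\cap T_n\big),
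\]
and the first term on the right tends to $k_j|\pi_j(c(I))|\geq|\psi(c(I))|$. Summing over $i$, and using \eqref{thin}, the disjointness, \eqref{vitali} and \eqref{K1}, we find
\begin{align*}
\liminf_n\int_{c_n}g_n&\geq\sum_i|\psi(c(I_i))|-C\de-\frac C\lambda\,(\al+\be)(\Si\setminus K)\\
&\geq\psi(c(1))-\psi(c(0))-C\de.
\end{align*}
Together with \eqref{almost} this proves \eqref{close}.

Finally, take a Borel set $Z_n\supset\phi_n(U_n)$ with $|Z_n|\leq\La\de$, and set $\psi_n:=\phi_n^{Z_n}$. By \eqref{flat} we have $\|\psi_n-\phi_n\|_\infty\leq\La\de$ and $|\nabla\psi_n|\leq g_n1_{\RR^N\setminus U_n}$ a.e. In view of \eqref{cost} and \eqref{close}, the functions $\psi_n$ have the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

For admissible $\psi$ set $\Theta(\psi):=\langle\mu,\psi\rangle-\langle[\si:\eta],\psi\rangle$. In the first three steps we prove that, under the assumption of (i) or of (ii),
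\begin{equation}\label{est}
|\Theta(\psi)|\leq\E(\psi)\quad\text{for every admissible }\psi.
\end{equation}

\step{First step: Localization and decomposition of the flux.}
Fix open sets $\om\Subset\Om'\Subset\Om$. Apply Lemma~\ref{hodge}, and set $\xi:=\si-\hat\si$. Let $X_\La$ be the set of $\La$-Lipschitz functions on $\RR^N$ which vanish outside $\om$. It is compact for the uniform distance.

The sequence $\varrho_n:=\si_n:\hat\eta_n+\hat\si_n:Du_n$ is bounded in $L^1(\Om')$ and converges in $\D'(\Om')$ to $\varrho:=\si:\hat\eta+\hat\si:Du$. Hence it converges uniformly on each $X_\La$. Set
\[
\nu_n:=\si_n:\eta_n-\varrho_n=\xi_n:Du_n,\qquad\nu:=\mu-\varrho.
\]
These are continuous functions on $X_\La$, and $\nu_n\to\nu$ pointwise on $X_\La$. In case (ii) the convergence is uniform. By \eqref{H1} we have $\xi_n\in L^{s_n}(\Om')$ and $u_n\in W^{1,s_n'}_{\rm loc}(\Om')$, so that $\nu_n=\div(\xi_n^Tu_n)$. Using $\Div\si=\Div\hat\si$ in \eqref{wprod}, we get for admissible $\psi\in X_\La$,
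\begin{equation}\label{Theta}
\Theta(\psi)=\langle\nu,\psi\rangle+\int_\om\xi^Tu\cdot\nabla\psi\,dx
=\langle\nu-\nu_n,\psi\rangle-\int_\om(\xi_n^Tu_n-\xi^Tu)\cdot\nabla\psi\,dx.
\end{equation}
Since $|\hat\si||u|\in L^1(\Om')$, admissibility is equivalent to $|\xi||u||\nabla\psi|\in L^1(\om)$.

Take $\chi\in C_c^\infty(\Om')$ with $0\leq\chi\leq1$ and $\chi=1$ near $\bar\om$, and define
\[
\zeta_n:=\chi\,(\xi_n-\xi),\qquad v_n:=\chi\,(u_n-u).
\]
As $p\leq q'$ and $q\leq p'$, the strong convergences of Lemma~\ref{hodge} imply that $|\zeta_n|^p\wks\chi^p\al$ and $|Dv_n|^q\wks\chi^q\be$. The common rectifiable part of these measures is $\Si\cap\{\chi>0\}$, with weight $\chi^2w\leq w$. So Proposition~\ref{key} applies, and \eqref{keyi} holds with the functional $\E$ of the theorem.

For smooth $z$ and $\psi\in X_1$ we have $\int_\om\zeta_n^Tz\cdot\nabla\psi\,dx=-\int_\om(\zeta_n:Dz)\,\psi\,dx$, which tends to $0$ uniformly on $X_1$. So we can choose $z_n\in C_c^\infty(\Om')$ converging to $\chi u$ in $W^{1,q}$, slowly enough to have
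\begin{equation}\label{zn}
\sup_{\psi\in X_1}\Big|\int_\om\zeta_n^Tz_n\cdot\nabla\psi\,dx\Big|\to0.
\end{equation}
Similarly, choose bounded functions $\bar\xi_n\to\chi\xi$ in $L^p$ with $\|\bar\xi_n\|_\infty\|v_n\|_1\to0$. In $\om$ we have
\begin{equation}\label{dec}
\xi_n^Tu_n-\xi^Tu=\zeta_n^Tv_n+\zeta_n^Tz_n+R_n,\qquad R_n:=\bar\xi_n^Tv_n+(\chi\xi-\bar\xi_n)^Tv_n+\zeta_n^T(\chi u-z_n).
\end{equation}
Apply \eqref{contg} to the last two terms of $R_n$, with $\de=\de_n\to0$ slowly. We obtain Borel sets $V_n$ such that
\begin{equation}\label{Vn}
\H^1_\infty(V_n)\to0,\qquad\int_{\om\setminus V_n}|R_n|\,dx\to0.
\end{equation}

\step{Second step: Test functions which are constant near the singularities of the limit.}
By \eqref{contg} there is a countable union $V$ of open balls $B_i$, with $\sum_i\diam B_i$ as small as we wish, such that $|\xi||u|\in L^1(\om\setminus V)$. Let $X_\La^V$ be the closed subset of $X_\La$ formed by the functions which are constant on each $B_i$. Its elements are admissible. By the first equality of \eqref{Theta}, $\Theta$ is continuous on $X^V_\La$, since uniform convergence in $X_\La$ implies weak-$*$ convergence of the gradients.

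Let $\psi\in X_1^V$ and $\ep\in(0,1)$. Let $\La$ and $\psi_n$ be given by Proposition~\ref{key}, and set $d_n:=\|\psi_n-\psi\|_\infty$. By dominated convergence,
\[
|\psi_n(V)|\leq\sum_i\min\{2d_n,\La\diam B_i\}\to0.
\]
Hence there are Borel sets $Z_n\supset[-d_n,d_n]\cup\psi_n(V\cup V_n)$ with $|Z_n|\to0$. The functions $\tilde\psi_n:=\psi_n^{Z_n}$ belong to $X_\La^V$, converge uniformly to $\psi$, and satisfy $|\nabla\tilde\psi_n|\leq|\nabla\psi_n|1_{\om\setminus V_n}$ a.e. Insert them in \eqref{Theta}. By \eqref{keyi}, \eqref{zn}, \eqref{dec} and \eqref{Vn},
\begin{equation}\label{pre}
|\Theta(\psi)|=\lim_n|\Theta(\tilde\psi_n)|\leq(1-\ep)^{-1/r}\E(\psi)+\limsup_n|\langle\nu_n-\nu,\tilde\psi_n\rangle|.
\end{equation}
In case (ii) the last term vanishes, and $\ep\to0$ gives \eqref{est} on $X_1^V$.

In case (i) we have $\E=0$ and $\La=1$, so that the functions $\tilde\psi_n$ remain in the compact metric space $X_1^V$. Given $\de>0$, the closed sets
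\[
Y_k:=\big\{\phi\in X_1^V:|\langle\nu_n-\nu,\phi\rangle|\leq\de,\ \forall\,n\geq k\big\}
\]
cover $X_1^V$. By Baire's theorem the union of their relative interiors is dense. If $\psi$ is interior to $Y_k$, then $\tilde\psi_n\in Y_k$ for large $n$, and \eqref{pre} gives $|\Theta(\psi)|\leq\de$. By continuity this inequality holds on the whole of $X_1^V$. As $\de$ is arbitrary, $\Theta=0$ on $X_1^V$.

\step{Third step: Proof of {\rm(i)} and {\rm(ii)}.}
Let $\psi\in X_1$ be admissible. Take sets $V^k$ as above with $\sum_i\diam B_i\leq2^{-k}$, and let $Z_k:=\psi(V^k)$. Then $\psi^{Z_k}\in X_1^{V^k}$, so $|\Theta(\psi^{Z_k})|\leq\E(\psi)$ by \eqref{flat}. Since $\sum_k|Z_k|<\infty$, almost every real number lies in finitely many $Z_k$. Moreover, $\nabla\psi=0$ a.e. in the preimage of a null set. Thus $\nabla\psi^{Z_k}\to\nabla\psi$ a.e., with $|\nabla\psi^{Z_k}|\leq|\nabla\psi|$, and dominated convergence yields $\Theta(\psi^{Z_k})\to\Theta(\psi)$. As $\om$ is arbitrary, \eqref{est} follows by homogeneity. This proves (i).

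In case (ii), \eqref{est} shows that $w\,\partial_\tau\psi\mapsto\Theta(\psi)$ is a well-defined linear form of norm at most $1$ on a subspace of $L^1(\H^1\llcorner\Si)$. By the Hahn--Banach theorem it is represented by a function $-\theta/w$ in the unit ball of $L^\infty(\H^1\llcorner\Si)$. This is \eqref{form}.

\step{Fourth step: Proof of {\rm(iii)}.}
Now $\mu\in\M(\Om)$, and \eqref{H4} is strong by compactness, so \eqref{est} holds. To find the absolutely continuous part we use a blow-up on spheres, in the manner of M\"uller \cite{Mul} (compare \cite{FLM,ZhPa}). Let $B_t:=B(x_0,t)$, with $B_R\Subset\om$ and outer normal $\mathbf n$. Apply \eqref{est} to the functions $\ph\circ\psi$ of Lemma~\ref{level}, with $\psi:=(R-|x-x_0|)^+$. By \eqref{Theta} and the arbitrariness of $\ph'$ we get, for a.e. $t\in(0,R)$,
\[
\Big|\,\nu(B_t)-\int_{\partial B_t}(\xi\mathbf n)\cdot u\,d\H^{N-1}\Big|\leq W(t):=\sum_{\Si\cap\partial B_t}w.
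\]
Set $z(x):=u(x)-u(x_0)-Du(x_0)(x-x_0)$. Since $\Div\xi=0$, it follows that for a.e. $t$,
\begin{equation}\label{blow}
\Big|\,\nu(B_t)-\int_{B_t}\xi:Du(x_0)\,dx\Big|\leq\|\xi\|_{L^p(\partial B_t)}\|z\|_{L^{p'}(\partial B_t)}+W(t).
\end{equation}
For a.e. $x_0\in\om$ we have, as $s\to0$,
\[
\int_{B_{2s}}|\xi|^pdx=O(s^N),\quad\int_{B_{2s}}\big(|Dz|^q+s^{-q}|z|^q\big)dx=o(s^N),\quad\int_{\Si\cap B_{2s}}w^rd\H^1=o(s^N).
\]
The second relation is the $L^q$-differentiability of Sobolev functions. The third holds because the finite measure $w^r\H^1\llcorner\Si$ is singular, and as in \eqref{Wr} it gives $\int_s^{2s}W^rdt=o(s^N)$. So we can choose $t\in(s,2s)$ satisfying \eqref{blow} and
\[
\int_{\partial B_t}|\xi|^p=O(s^{N-1}),\qquad\int_{\partial B_t}\big(|Dz|^q+t^{-q}|z|^q\big)=o(s^{N-1}),\qquad W(t)^r=o(s^{N-1}).
\]
By the scale-invariant Sobolev inequality on $\partial B_t$, the right-hand side of \eqref{blow} is $o(s^{(N-1)/r})=o(s^N)$. Hence the density of $\nu$ is $\xi:Du$ a.e., and that of $\mu$ is $\xi:Du+\varrho=\si:\eta$.

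Finally, assume \eqref{reg}. Then $\Theta=\mu-\si:\eta$ is a measure of finite total variation $m$. Let $\psi\in\Lip_c(\Om)$. By Fubini's theorem, $\Theta(\ph\circ\psi)=\int\ph'H\,dt$ for Lipschitz $\ph$ with $\ph(0)=0$, where $H(t):=\Theta(\{\psi>t\})$ for $t>0$ and $H(t):=-\Theta(\{\psi<t\})$ for $t<0$. We have $|H|\leq m$, and $|H|\leq W_\psi$ a.e. by \eqref{est} and Lemma~\ref{level}. Therefore
\[
|\Theta(\psi)|\leq\int_\RR\min\{m,W_\psi\}\,dt\leq\int_\Si\min\{m,w\}\,|\partial_\tau\psi|\,d\H^1.
\]
The weight $\min\{m,w\}\leq m^{1-r}w^r$ is integrable. The Hahn--Banach argument with this weight in place of $w$ completes the proof. \qed

\subsection{Optimality}

In this subsection $M=1$. We say that a triple $(\al,\be,\mu)$ is \emph{attained} if there are divergence-free fields $\si_n\in C_c^\infty(\Om)^N$ and functions $u_n\in C^\infty_c(\Om)$ such that $\si_n$ and $\nabla u_n$ tend to $0$ in $\D'(\Om)$,
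\[
|\si_n|^p\wks\al,\qquad|\nabla u_n|^q\wks\be,\qquad\si_n\cdot\nabla u_n\to\mu\ \text{ strongly in }W^{-1,1}(\Om),
\]
with convergence of the total masses in the first two limits. The next theorem is a converse to Theorem~\ref{main}. Its building block is a compactly supported variant of the example in \cite{BC}, Proposition 2.15.

\begin{Thm}\label{opt}
\begin{itemize}
\item[{\rm(i)}] Assume \eqref{pq}. Let $\al,\be\in\M(\Om)$ be any non-negative measures, with common rectifiable part $\Si$. Let $\theta\in L^1(\H^1\llcorner\Si)$ satisfy $|\theta|\leq w$ if $N>2$, or $|\theta|\leq w/2$ if $N=2$. Then $\big(\al,\be,\div(\theta\tau\H^1\llcorner\Si)\big)$ is attained.
\item[{\rm(ii)}] Let $N>2$ and $p,q\geq1$. If $1/p+1/q>1+1/(N-1)$, or if $(p,q)=(1,N-1)$, then $(0,0,\mu)$ is attained for every $\mu\in W^{-1,1}(\Om)$.
\end{itemize}
\end{Thm}

\begin{proof}
By a diagonal argument, the set of attained triples is closed under narrow convergence of $\al,\be$ and strong convergence of $\mu$.

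Let $L\subset\Om$ be a closed segment, say $L=\{0\}\times[0,l]$ in coordinates $(x',x_N)$. Take $\chi\in C_c^\infty(0,l)$ with $0\leq\chi\leq1$, and $z,f\in C_c^\infty(\RR^{N-1})$ with $\int f\,dx'=0$. Write $f=\div\Phi$ with $\Phi\in C_c^\infty(\RR^{N-1})^{N-1}$, and define
\[
\si_n:=n^{\frac{N-1}p}\Big(-\frac1n\chi'(x_N)\,\Phi(nx'),\ \chi(x_N)f(nx')\Big),\qquad u_n:=n^{\frac{N-1}{p'}}\chi(x_N)\,z(nx').
\]
Then $\div\si_n=0$, and the sequence
\[
\si_n\cdot\nabla u_n=n^{N-1}(\chi\chi')(x_N)\,(fz-\Phi\cdot\nabla z)(nx')
\]
is bounded in $L^1(\Om)$. It converges to $\div(\theta\chi^2e_N\H^1\llcorner L)$, where $\theta:=\int fz\,dx'$.

\smallskip\noindent
(i) Under \eqref{pq}, $\si_n$ and $u_n$ tend to $0$ in $\D'(\Om)$, and
\[
|\si_n|^p\wks a\chi^p\,\H^1\llcorner L,\qquad|\nabla u_n|^q\wks b\chi^q\,\H^1\llcorner L,\qquad a:=\|f\|_p^p,\quad b:=\|\nabla z\|_q^q.
\]
Fix $a,b>0$. If $N>2$, then $p>1$ and the test functions with zero mean are dense in $L^p(\RR^{N-1})$, so the supremum of the possible values of $\theta$ is $Sa^{1/p}b^{1/q}=w$. If $N=2$, then $S=1/2$. Take a bump $z$ with a plateau of height $b/2$, with $f^+$ supported in the plateau and $f^-$ outside the support of $z$. This gives $\theta=ab/4=w/2$. In both cases, translating $f$ and changing its sign produces all values of smaller modulus. Letting $\chi\to1$, we attain all permitted constant data $(a,b,\theta)$ on $L$, including those with $ab=\theta=0$. Since the supports shrink to $L$, such data on finitely many disjoint segments can be added.

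In the general case, approximate $(a,b,\theta)1_\Si$ in $L^1(\H^1)$ by triples which obey the same constraint, are constant on finitely many disjoint compact subsets of $C^1$ arcs oriented by $\tau$, and vanish elsewhere. With another small error in $L^1(\H^1)$, enlarge these compact sets to finitely many disjoint closed subarcs in $\Om$. The divergences converge, because
\[
\big\|\div(\theta\tau\H^1\llcorner\Si)\big\|_{W^{-1,1}(\Om)}\leq\int_\Si|\theta|\,d\H^1.
\]
Replace each subarc by a fine inscribed polygonal line, which does not change the divergence, and shorten the sides slightly to make them disjoint. Finally, approximate the non-negative measures $\al-a\H^1\llcorner\Si$ and $\be-b\H^1\llcorner\Si$ by finite sums of Dirac masses at distinct points off these segments. Spread each mass on a short new segment, carrying data $(a,0,0)$ or $(0,b,0)$. The closedness of the set of attained triples gives the result.

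\smallskip\noindent
(ii) Now we have
\[
\|\si_n\|_p\|\nabla u_n\|_q\leq C\,n^{N-(N-1)(\frac1p+\frac1q)}\big(\|f\|_p\|\nabla z\|_q+o(1)\big).
\]
In the first case the right-hand side tends to $0$. In the second it can be made arbitrarily small for given $\theta$, because $\|z\|_\infty$ is not controlled by $\|\nabla z\|_{N-1}$ in $\RR^{N-1}$. Replacing $(\si_n,u_n)$ by $(t_n\si_n,u_n/t_n)$ with suitable $t_n>0$, we attain $\big(0,0,\div(\theta e_N\H^1\llcorner L)\big)$ for every $\theta\in\RR$. The distributions of this form span a dense subspace of $W^{-1,1}(\Om)$, since a function of $W_0^{1,\infty}(\Om)$ which annihilates them is locally constant, hence zero. As $N>2$, finitely many segments can be made disjoint by small translations. This concludes the proof.
\end{proof}

In the building block the products are bounded in $L^1(\Om)$, and the density $\theta\chi^2$ on $L$ is determined by $\mu$. So for $N>2$ the constant $S$ is also optimal in Theorem~\ref{maini}.

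\begin{Rem}\label{weak}
Strong convergence is needed in Theorem~\ref{main} (ii), whatever constant replaces $S$. Let $t>1$, and let $A_k$ be subsets of a closed segment $L\subset\Om$ with $1_{A_k}\wks1/t$ in $L^\infty(\H^1\llcorner L)$. The data $\theta_k:=t\,1_{A_k}$, $a_k=b_k:=(2t/S)^r1_{A_k}$ are attained, by Theorem~\ref{opt}. A diagonal sequence then satisfies \eqref{H1}--\eqref{H4} with $\si=\eta=0$, $\Si=L$ and $\mu=\div(\tau\H^1\llcorner L)$. This forces $\theta=1$, while $w=2\,t^{-1/(N-1)}$ is arbitrarily small.
\end{Rem}

\section{Application to the homogenization of systems}

Let $N\geq4$, and set
\[
\rho:=\frac{N-1}2>1,\qquad p:=\frac{2\rho}{\rho+1}>1,\qquad q:=2.
\]
Then \eqref{pq} holds and $p'=2\rho/(\rho-1)$. We denote by $|\AA|$ the operator norm of a tensor $\AA$.

\begin{Thm}\label{hom}
Under the assumptions of Theorem~\ref{homi}, there are a subsequence and a symmetric non-negative $\AA\in L^\rho(\Om)^{(M\times N)^2}$ with the following properties.
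\begin{itemize}
\item $F_n$ $\Gamma$-converges in $L^2(\Om)^M$ to a functional $F$ such that $F(v)=\int_\Om\AA Dv:Dv\,dx$ for all $v\in W_0^{1,p'}(\Om)^M$.
\item For every $f\in H^{-1}(\Om)^M$, the solution $u_n^f\in H_0^1(\Om)^M$ of $-\Div(\AA_nDu_n^f)=f$ converges weakly in $H^1_0(\Om)^M$ to the minimizer $u^f$ of $F-2\langle f,\cdot\rangle$, and
\[
\AA_nDu_n^f\rightharpoonup\AA Du^f\quad\text{in }L^p(\Om)^{M\times N}.
\]
\end{itemize}
\end{Thm}

\begin{proof}
We follow the scheme of \cite{BC}, Theorem 3.1, with Theorem~\ref{main} (iii) as the div-curl tool.

\step{First step: The limit flux.}
By the compactness of $\Gamma$-convergence (see \cite{Dal}), a subsequence of $F_n$ $\Gamma$-converges to a non-negative quadratic form $F$. We may also assume that $|\AA_n|\rightharpoonup G$ in $L^\rho(\Om)$. By \eqref{coer}, the domain $D(F)$ is a Hilbert space for the bilinear form $\Psi$ of $F$, and is continuously imbedded in $H_0^1(\Om)^M$. It contains $W_0^{1,p'}(\Om)^M$, since $F_n(v)\leq C\|Dv\|_{p'}^2$. Convergence of minimizers gives $u_n^f\rightharpoonup u^f$, with $\Psi(u^f,v)=\langle f,v\rangle$ for all $v\in D(F)$. In particular the functions $u^f$ form a dense subspace of $D(F)$.

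The fluxes $\si_n^f:=\AA_nDu_n^f$ satisfy
\begin{equation}\label{cs}
|\si_n^f|^2\leq|\AA_n|\ \si_n^f:Du_n^f.
\end{equation}
By H\"older's inequality, $\|\si_n^f\|_p^2\leq C\langle f,u_n^f\rangle$, and $\langle f,u_n^f\rangle\to F(u^f)$. Since $H^{-1}(\Om)^M$ is separable, along a single subsequence $\si_n^f$ converges weakly in $L^p(\Om)$ for every $f$. Its limit $\si(u^f)$ satisfies $\|\si(u^f)\|_p^2\leq CF(u^f)$. So $\si$ extends to a bounded linear operator from $D(F)$ to $L^p(\Om)^{M\times N}$, and by density
\begin{equation}\label{Psi}
\Psi(u,v)=\int_\Om\si(u):Dv\,dx,\quad\forall\,u\in D(F),\ \forall\,v\in W_0^{1,p'}(\Om)^M.
\end{equation}

\step{Second step: Pointwise relations.}
For $f,g\in H^{-1}(\Om)^M$, the sequences $\si_n^f$ and $Du_n^g$ satisfy \eqref{H1} and \eqref{H2} with $s_n=2$. Their product $\si_n^f:Du_n^g=\si_n^g:Du_n^f$ is bounded in $L^1(\Om)$. By Theorem~\ref{main} (iii), the absolutely continuous part of any of its weak-$*$ cluster points has the density
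\[
\si(u^f):Du^g=\si(u^g):Du^f.
\]
Take $g=f$, and let $\mu\geq0$ be such a cluster point. By \eqref{cs}, $\big(\int_B|\si(u^f)|\,dx\big)^2\leq\mu(\bar B)\int_BG\,dx$ for every ball $B\Subset\Om$. Differentiation gives $|\si(u^f)|^2\leq G\,\si(u^f):Du^f$ a.e. By density and almost everywhere convergence, for all $u,v\in D(F)$,
\begin{equation}\label{point}
|\si(u)|\leq G\,|Du|,\qquad\si(u):Du\geq0,\qquad\si(u):Dv=\si(v):Du\quad\text{a.e. in }\Om.
\end{equation}

\step{Third step: The limit tensor.}
For $\lambda\in\RR^{M\times N}$ and $\phi\in C_c^\infty(\Om)$, set $\AA\lambda:=\si(\phi\,\lambda x)$ in the interior of $\{\phi=1\}$. By \eqref{point} this does not depend on $\phi$, and defines a symmetric non-negative tensor with $|\AA|\leq G$. For $u\in D(F)$, \eqref{point} also gives $|\si(u)-\AA\lambda|\leq G\,|Du-\lambda|$ a.e., simultaneously for all $\lambda$ with rational entries. Hence $\si(u)=\AA Du$ a.e. in $\Om$. This is the convergence of the fluxes, and \eqref{Psi} with $u=v$ is the representation of $F$.
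\end{proof}

\end{document}
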